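\documentclass[letterpaper,prl,twocolumn]{revtex4}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Permanent Chaos and Infinite Mean Transient Length in Complex Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that chaos in randomly diluted networks of excitatory pulse-coupled
oscillators with delay need not be transient. At the parameters for which long
chaotic transients were discovered numerically, a large random network has, with
probability tending to one, a positive volume of initial phases that never approach
a limit cycle. Among the trajectories that do reach one, the fraction still chaotic
at time $t$ decays no faster than $1/t$. The mean transient length is therefore
infinite at finite network size $N$, rather than exponential in $N$. On the
trajectories constructed, the largest Lyapunov exponent is determined up to an error
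$O(N^{-3})$. The proof rests on rare initial conditions and leaves the typical
lifetime open.
\end{abstract}

\maketitle

How long irregular activity survives is a basic question about networks of
interacting units. Pulse-coupled oscillators~\cite{ms,epg} provide a setting in
which it can be posed sharply. With delayed excitation and all-to-all coupling they
quickly settle on periodic cluster states~\cite{epg,twg,at}. Zumdieck, Timme,
Geisel and Wolf~\cite{ztgw} discovered that removing links at random changes this.
In their simulations the limit cycles are preceded by chaotic transients whose mean
length $\langle T\rangle$ grows exponentially with the network size. Considering
only sub-threshold input, they also estimated the largest Lyapunov exponent as
$\Lambda\approx b\varepsilon$, the product of dissipation and coupling strength.
For delayed inhibition, generic irregular trajectories have since been shown to be
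stable and to end on periodic orbits~\cite{zlpt,jmt}. For the excitatory random
networks of Ref.~\cite{ztgw} we know of no proof of chaos, nor of any lower bound
on its lifetime.

In this Letter, we prove that $\langle T\rangle$ is infinite in large networks, for
the same random graphs, parameters and distribution of initial phases. There are two
separate reasons: some trajectories stay chaotic forever, and the finite lifetimes
have a heavy tail. We show that almost all oscillators can form a clock, in which
three others perform a motion that reduces exactly to an expanding interval map. The
initial phases decide on which side of a crisis this map lies. The reduction includes
supra-threshold input and also yields $\Lambda$.

We use the model of Ref.~\cite{ztgw}. Each ordered pair of $N$ oscillators carries a
directed link with probability $p$, independently. The phases $\phi_i\in[0,1]$ grow
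at unit speed. At $\phi_i=1$ oscillator $i$ fires: it is reset to zero and sends a
pulse along its out-links, which arrives after a delay $\tau$. A pulse arriving at
an oscillator with in-degree $k_i$ causes the jump
\begin{equation}
\phi_i\to\min\{U^{-1}(U(\phi_i)+\varepsilon/k_i),1\},
\end{equation}
where $U(\phi)=b^{-1}\ln[1+(e^b-1)\phi]$. As usual~\cite{twg,lle}, the strengths of
simultaneous pulses are added before the threshold is applied, and any excess is
lost. A firing is called \emph{triggered} if it is caused by supra-threshold input,
and \emph{spontaneous} otherwise. The initial phases are uniform on $[0,1]^N$, with
no pulses in transit. The transient length $T\le\infty$ is the time after which the
trajectory is periodic.

Our result holds for all parameters that are admissible in the sense of
Eqs.~(\ref{ca})--(\ref{cc}) below. These form an open set. It contains $b=1$ and
$b=3$ with $\varepsilon=\tau=0.1$, the main cases simulated in Ref.~\cite{ztgw}, for
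every $0.02\le p\le0.97$.

\emph{For admissible parameters, with probability tending to one as $N\to\infty$,
the network has the following properties.}

(i) \emph{A set of initial phases of positive volume does not converge to any
periodic orbit.}

(ii) \emph{There is a $c>0$, depending on the network, such that for all large $t$}
\begin{equation}
\mathrm{Prob}(t<T<\infty)\ge c/t .\label{tail}
\end{equation}
\emph{In particular $\langle T\rangle=\infty$, even if the average is restricted to
trajectories with $T<\infty$.}

(iii) \emph{The trajectories constructed for} (i) \emph{are chaotic for all time, and
those constructed for Eq.~(\ref{tail}) up to time $t$. Their largest Lyapunov
exponent, per firing of a reference oscillator, satisfies}
\begin{equation}
b\varepsilon-O(N^{-3})\le\Lambda\le b\varepsilon .\label{lyap}
\end{equation}

For the proof, put $\gamma=1/(e^b-1)$ and $x_i=\phi_i+\gamma$. Then $x_i$ rises at
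unit speed from the reset value $\gamma$ to the threshold $X=1+\gamma$. A pulse
multiplies it by $e^{\lambda/k_i}$, where $\lambda=b\varepsilon$. One pulse from
every in-neighbor gives the total factor $A=e^\lambda$. Two rules follow, valid as
long as the order of events is unchanged. Delaying a reset by $u$ lowers $x_i$ by
$Au$ after such a full set of pulses. Delaying one pulse by $u$ raises $x_i$ by
\begin{equation}
(e^{\lambda/k_i}-1)\,E\,u ,\label{delay}
\end{equation}
where $E$ is the product of the factors received after that pulse.

We first describe the clock in the limit $N\to\infty$, where single pulses have no
effect. Divide the oscillators into $M$ equal clusters $0,\dots,M-1$. The
simultaneous pulses of one cluster are called a volley. Volley $\ell$ is to arrive at
time $t_\ell$ and trigger cluster $\ell$ (mod $M$), whose pulses form volley
$\ell+K$. Thus $t_{\ell+K}=t_\ell+\tau$, and $M$ successive volleys make one cycle.
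We take $M$ odd, $K$ even, $M>8K$, and alternating gaps
\begin{equation}
t_\ell-t_{\ell-1}=h+2\sigma(-1)^\ell,\qquad h=\tau/K .\label{gaps}
\end{equation}
Suppose an oscillator is reset by volley $\ell-M$ and receives the fraction $w_j$ of
its total input from the $j$th volley after that. Ignoring the threshold, its value
just after volley $\ell$ is
\begin{equation}
Y=A\gamma+\sum_{j=1}^M\big[h-2\sigma(-1)^{\ell+j}\big]E_j ,\label{Y}
\end{equation}
with $E_j=\exp[\lambda(w_j+\dots+w_M)]$. We always have $w_M=1/M$. Put
$a=e^{\lambda/M}$ and $W=(a-1)X$, and call $z=(Y-X)/W$ the \emph{level}. The
oscillator is triggered by volley $\ell$, without firing earlier, exactly if
$0\le z<1$. For uniform fractions $w_j=1/M$, summing the geometric series gives
$z=\theta+(-1)^\ell\xi$, where
\begin{equation}
\theta W=A\gamma+ha\frac{A-1}{a-1}-X,\quad \xi W=2\sigma a\frac{A+1}{a+1}.
\end{equation}
For general fractions, the level at even $\ell$ exceeds that at odd $\ell$ by
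$4\sigma S/W$, where $S=E_1-E_2+\dots+E_M$. Since the $E_j$ decrease,
$1\le S\le A$.

The conditions on the parameters involve the further quantities $h_-=h-2\sigma$,
$\rho=A\gamma/X$ and
\begin{align}
\bar e&=(a^{K-1}-1)(\gamma+\tau/2+K\sigma),\nonumber\\
L&=\bar eA(1-a^{-K})/W,\\
\Gamma&=2K(M-2K-1)\lambda h_-/M .\nonumber
\end{align}
We call $(b,\varepsilon,\tau,p)$ admissible if $1<A^2<2$ and, for some $M$, $K$ as
above and some $\sigma>0$,
\begin{gather}
\xi+L<\theta<1-\xi,\qquad \bar e<h_- ,\label{ca}\\
\rho<\frac{4\sigma}{W}<\frac1A,\qquad \frac{\theta W}{A-1}<h_- ,\label{cb}\\
\frac{(1-2\xi)W}{\Gamma}<\min\Big\{1,\frac{1-p}{p}\Big\},\quad
\frac KM<1-(1-p)^K .\label{cc}
\end{gather}
Table~\ref{tab} verifies these inequalities for the parameters named above. By
Eq.~(\ref{ca}) the levels $\theta\pm\xi$ lie strictly between $0$ and $1$, so the
clock keeps running.

\begin{table}
\caption{\label{tab}Rounded values of the closed-form expressions in
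Eqs.~(\ref{ca})--(\ref{cc}) for $\varepsilon=\tau=0.1$. For $0.02\le p\le0.97$ the
two right-hand sides in Eq.~(\ref{cc}) exceed $0.0309$ and $0.21$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $b=1$ & $b=3$\\ \hline
$M,\ K$ & $125,\ 14$ & $101,\ 12$\\
$10^3\sigma,\ 10^3W$ & $0.20,\ 1.266$ & $0.44,\ 3.131$\\
$\theta,\ \xi,\ L$ & $0.481,\ 0.333,\ 0.065$ & $0.427,\ 0.331,\ 0.054$\\
$10^3\bar e,\ 10^3h_-$ & $6.636,\ 6.743$ & $3.576,\ 7.453$\\
$\rho,\ 4\sigma/W,\ 1/A$ & $0.407,\ 0.632,\ 0.905$ & $0.067,\ 0.562,\ 0.741$\\
$10^3\theta W/(A-1)$ & $5.79$ & $3.82$\\
$(1-2\xi)W/\Gamma$ & $0.0292$ & $0.0262$\\
$A^2,\ K/M$ & $1.221,\ 0.112$ & $1.822,\ 0.119$
\end{tabular}
\end{ruledtabular}
\end{table}

How can chaos arise within such a rigid pattern? We add three oscillators: a free
one $f$, a relay $r$ and a sensor $s$. They fire at or near the volleys $4K$, $6K$
and $7K$ (mod $M$), respectively. Because $M$ is odd, each of them meets even and odd
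volleys in turn.

Oscillator $f$ has uniform fractions and fires spontaneously, with a lag $u$ behind
volley $\ell$. Per cycle, $u\to Au-W[\theta+(-1)^\ell\xi]$, where $\ell$ labels the
later volley. This recursion has the unstable solution
\begin{equation}
u=W\Big[\frac{\theta}{A-1}-(-1)^\ell\frac{\xi}{A+1}\Big].\label{forbit}
\end{equation}
The lag is positive because $\theta>\xi$. It is shorter than the following gap by
Eq.~(\ref{cb}) and $\xi W/(A+1)<2\sigma$.

For $r$ and $s$ we tilt the fractions. Let $w_j=(1-\delta)/M$ for $1\le j\le2K$,
$w_j=(1+\delta)/M$ for $M-2K\le j\le M-1$, and $w_j=1/M$ otherwise. This multiplies
$E_j$ by $e^{\lambda\delta n_j/M}$, where $n_j=\min\{j-1,2K,M-j\}$. Since
$\sum_jn_j=2K(M-2K-1)$, Eq.~(\ref{Y}) gives $dY/d\delta\ge\Gamma$ for $|\delta|<1$.
Choose $\delta_r$ so that $r$ has level $0$ at odd volleys. Choose $\delta_s$ so that
$s$ has level $1+\zeta$ at even volleys, with a small fixed $\zeta>0$. The required
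shifts of level are $-(\theta-\xi)$ and $1+\zeta-\theta-\xi$. By Eq.~(\ref{cc}) they
are achieved with
\begin{equation}
|\delta_r|+|\delta_s|<\min\{1,(1-p)/p\}.\label{budget}
\end{equation}

The relay is thus marginal at odd volleys. At even volleys its level
$4\sigma S/W$ lies in $(0,1)$ by Eq.~(\ref{cb}), so it is triggered and forgets its
past. The sensor fires spontaneously a time $\zeta W/a$ before each even volley,
which then lifts it to $a\gamma+\zeta W$. Its level at the next odd volley is
therefore
\begin{equation}
1-4\sigma S/W+\rho+(1+A)\zeta .
\end{equation}
For small $\zeta$ this lies in $(0,1)$, again by Eq.~(\ref{cb}). So $s$ is triggered
at odd volleys. We call this periodic motion of the clock and the three oscillators
the reference motion.

This arrangement can be found in the random graph without altering any link. With
probability tending to one, one of the first $\lfloor\sqrt N\rfloor$ disjoint triples
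of vertices has exactly the internal links $f\to r\to s\to f$. Looking for it
conditions at most two in-links of each oscillator. Take $K$ vertices outside these
triples, called igniters, and put one into each of the clusters $K,\dots,2K-1$.

Every other vertex $i$ is assigned at random, in two stages. If $i$ receives a link
from at least one igniter, then with probability $(K/M)/[1-(1-p)^K]<1$ we pick one
such igniter uniformly. If this igniter belongs to cluster $\ell$, we put $i$ into
cluster $\ell+K$. All vertices not placed in this way go to one of the $M-K$ clusters
$\ell\notin\{2K,\dots,3K-1\}$, with probability
\begin{equation}
\frac{1+\delta^r_\ell\,\chi_r(i)+\delta^s_\ell\,\chi_s(i)}{M-K}.\label{assign}
\end{equation}
Here $(1+\delta^r_\ell)/M$ is the fraction that $r$ should receive from cluster
$\ell$. The variable $\chi_r(i)$ equals $1$ if $i\to r$ and $-p/(1-p)$ otherwise, and
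likewise for $s$. The $\delta^r_\ell$ and the $\delta^s_\ell$ each sum to zero and
vanish outside $3K\le\ell\le8K$. Together with Eq.~(\ref{budget}), this makes
Eq.~(\ref{assign}) a probability distribution.

The variables $\chi_r,\chi_s$ have mean zero and are independent of each other and of
the links from the igniters. Hence $i$ lands in any given cluster with probability
$1/M$. It lands in cluster $\ell$ and links to $r$ with probability
$p(1+\delta^r_\ell)/M$, and similarly for $s$. Apart from the boundedly many
exceptions per oscillator noted above or coming from igniters, the in-links of all
other oscillators are independent of the assignment. Hoeffding's inequality and a
union bound show that, with probability tending to one, all in-degrees are
$[p+o(1)]N$ and all input fractions are within $o(1)$ of their prescribed values. We
fix such a graph and assignment.

We next derive the exact dynamics at finite $N$. Consider any clock with
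$t_{\ell+K}=t_\ell+\tau$ whose gaps are within $o(1)$ of Eq.~(\ref{gaps}). It is
specified by $\mathbf t=(t_K,\dots,t_{2K-1})$. The pulses of $f$, $r$ and $s$ change
any $x_i$ by only $O(1/N)$ per cycle, so all strict inequalities above persist. The
clusters are thus triggered exactly on time, and $\mathbf t$ is conserved. The only
marginal event is the firing of $r$ at odd volleys.

Let $J=(2n+1)M$, and let $u_n$ be the lag of $f$ behind volley $J+4K$. The pulse of
$f$ reaches $r$ between volleys $J+5K$ and $J+5K+1$. By Eq.~(\ref{delay}), $r$ then
fires with a lag
\begin{equation}
y_n=\max\{0,\,q_n-\kappa_ru_n\}\label{y}
\end{equation}
behind volley $J+6K$. Here $q_n$ is the amount by which $r$ would miss the threshold
for $u_n=0$. If $y_n=0$, the pulse of $r$ reaches $s$ together with the triggering
volley $J+7K$ and is lost. If $y_n>0$, it arrives just after the reset, when
$x_s=\gamma+y_n$. It then advances the next, spontaneous, firing of $s$ by
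$\kappa_s(\gamma+y_n)$. The resulting pulse reaches $f$ shortly before volley
$J+M+8K$. By Eq.~(\ref{delay}) its advance postpones the next firing of $f$, which
follows volley $J+2M+4K$. All other inputs to $f$ are fixed by the clock, so
\begin{equation}
u_{n+1}=\beta u_n+c_n+\kappa_f\kappa_s(\gamma+y_n)\,\mathbf 1[y_n>0],\label{u}
\end{equation}
with $\beta=A^2$. Each $\kappa_i$ has the form $(e^{\lambda/k_i}-1)E$ with
$1\le E\le A$. It is positive, of order $1/N$, and independent of $n$ and
$\mathbf t$. The terms $q_n$ and $c_n$ are affine in $\mathbf t$ and have period
$K/2$ in $n$.

Put $\Delta=\gamma\kappa_f\kappa_s$ and $\beta'=\beta-\kappa_f\kappa_s\kappa_r$, so
that $\Delta=O(N^{-2})$ and $\beta'=\beta-O(N^{-3})$. On the branch $y_n>0$,
Eq.~(\ref{u}) is affine with slope $\beta'>1$. Let $u_n^*$ be the unique periodic
solution of this affine recursion; it tends to Eq.~(\ref{forbit}) as $N\to\infty$.
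For $v_n=(u_n-u_n^*)/\Delta$, Eqs.~(\ref{y}) and (\ref{u}) become
\begin{equation}
v_{n+1}=\begin{cases}\beta'v_n, & v_n<\alpha_n,\\
d_n+\beta(v_n-\alpha_n), & v_n\ge\alpha_n,\end{cases}\label{map}
\end{equation}
where $\alpha_n=(q_n-\kappa_ru_n^*)/(\kappa_r\Delta)$ and $d_n=\beta'\alpha_n-1$. For
$d_n=0$ and $\beta'=\beta$ this is the map $v\to\beta v$ mod $1$~\cite{renyi}.

The $d_n$ can be tuned through the clock. For alternating gaps with amplitude
$\sigma'$ in place of $\sigma$, they are all equal. They vanish if
$q_n=\kappa_r(u_n^*+\Delta/\beta')$. Both sides are affine in $\sigma'$. As
$N\to\infty$ the right side tends to zero, while by Eq.~(\ref{Y}) the left side tends
to $2S(\sigma'-\sigma)$. Hence there is an amplitude $\sigma_N\to\sigma$ at which all
$d_n$ vanish. Since the $d_n$ are affine in $\mathbf t$, moving any nearby clock in
the alternating direction shifts all of them at one common nonzero rate.

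Is this motion reached when initially no pulses are in transit? Take the clock with
amplitude $\sigma_N$ and $t_{-1}=0$, so that $t_{K-1}=\tau$. The volleys
$0,\dots,K-1$ are then missing. We compensate by prescribing the first firings in
four groups.

(a) Cluster $\ell<K$ misses the volleys $\ell+1,\dots,K-1$. By time $\tau$ these
would have added to $x$ an amount
\begin{equation}
e_\ell\le\gamma(a^{K-1}-1)+(h+2\sigma)\sum_{j=1}^{K-1}(a^j-1)\le\bar e ,
\end{equation}
where the last step uses the convexity of $a^j$. Its members fire spontaneously at
distinct times just before $t_\ell-e_\ell$. At time $\tau$ they then have their
reference values, up to $o(1)$.

(b) In cluster $K\le\ell<2K$ the igniter fires spontaneously at exactly $t_\ell$. The
other members do so at distinct times just before $t_\ell$, after all pulses of
volley $\ell$ have arrived.

(c) Each member of a cluster $2K\le\ell<3K$ receives a link from the igniter of
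cluster $\ell-K$. We let it be triggered by that pulse, the last of volley $\ell$.
These clusters thus fire in exact synchrony.

(d) All remaining oscillators, including $f$, $r$ and $s$, have their reference
values just after $t_{3K-1}$. In the reference motion none of them fires in
$(0,t_{3K-1}]$, because $M>8K$.

Initial phases in $(0,1)$ that realize these prescriptions exist. Before its first
firing, $x_i$ is an increasing affine function of $\phi_i(0)$, given the inputs
already prescribed. The choice $\phi_i(0)=1$ gives too large a value. The choice
$\phi_i(0)=0$ gives too small a value, since missing and early pulses both lower
$x_i$. For (a)--(c) it stays below the reference value of cluster $M-1$, which is
reset at time $0$ and is still sub-threshold at $t_{3K-1}$. For (d) it stays below
the oscillator's own reference value.

The only error that does not vanish as $N\to\infty$ is that the volleys
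$K,\dots,2K-1$ arrive early, by at most $\bar e$. As $\bar e<h_-$, each still arrives
within its own gap. By Eq.~(\ref{delay}) and a telescoping sum, the levels of the
groups (a) and (b) drop by at most $L$. They stay in $(0,1)$ by Eq.~(\ref{ca}). By
induction, from $\ell=3K$ on every volley is exactly synchronous and triggers its
cluster, and Eq.~(\ref{map}) holds for $n\ge0$.

We adjust the initial phase of $f$ by $o(1)$ so that $v_0=1/2$. Up to step $n=0$,
events coincide only where triggering forces them to. Their order is therefore the
same for all nearby initial phases, and $\mathbf t$ and $v_0$ are affine functions of
these phases. Each $t_\ell$ in $\mathbf t$ depends on the phase of its own igniter,
but not on the other igniters or on $f$. The value $v_0$ depends on the phase of $f$.
We may thus use $\mathbf t$ and $v_0$ as $K+1$ of the $N$ coordinates, with constant
Jacobian. We obtain a box of initial phases of positive volume in which $\mathbf t$
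ranges over a neighborhood of the tuned clock and, independently, $v_0$ ranges over
an interval $I_0\subset(0,1)$.

We now analyze Eq.~(\ref{map}). For large $N$ both slopes are at least $A$. Let
$\eta=(A-1)/(2A)$ and choose $m$ with $\eta A^m\ge2$. Since $1<\beta<2$, we can
shrink the box until $|d_n|\le d_*$, where
\begin{equation}
\begin{gathered}
\beta^{m+K}d_*\le\tfrac14,\qquad(\beta-1)(1+d_*)\le1,\\
[\alpha_n,\alpha_n+d_*]\subset(\tfrac12,1-d_*).
\end{gathered}
\end{equation}
No orbit leaves $I=[0,1+d_*]$ at the top, because
$v_{n+1}\le\max\{1+d_*,\beta(1+d_*)-1\}$. An orbit escapes at the bottom exactly if
$d_n<0$ and $v_n$ falls into the hole $[\alpha_n,\alpha_n+|d_n|/\beta)$.

The clocks with all $d_n>0$ form a nonempty open set, and for them $I$ is invariant.
If such a trajectory converges to a periodic orbit, then $v_n$ is asymptotically
periodic. The difference $v_{n+1}-\beta v_n$ is close to $0$ on one branch and close
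to $-1$ on the other, so the sequence of branches is eventually periodic. There are
countably many such sequences. By expansion, each belongs to at most one $v_0$. This
proves (i).

To find $\Lambda$, discard the null set of orbits that hit some $\alpha_n$, and
perturb the initial phases infinitesimally. All later phases are locally affine in
$\mathbf t$ and the most recent lags $u_n$. The perturbation of $\mathbf t$ stays
constant. That of $u_n$ is multiplied by $\beta$ or $\beta'$ in each step, up to a
bounded term due to $\mathbf t$. No perturbation therefore grows faster than a
constant times $\beta^n$, while that of the initial phase of $f$ grows at least like
$\beta'^{\,n}$. One step comprises two cycles, so
$\frac12\ln\beta'\le\Lambda\le\frac12\ln\beta=b\varepsilon$ as long as $v_n\in I$.
This is (iii).

What happens beyond the crisis, when $D=-\min_nd_n$ is positive? After an escape,
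$v_n$ is negative and grows in modulus by $\beta'$ per step. The lag of $f$ shrinks
while $y_n$ stays $O(1/N)$, so Eq.~(\ref{u}) remains valid until $f$ is triggered by
a volley. From then on $f$ has the levels $\theta\pm\xi+o(1)$ and fires like a member
of a cluster. Since $r$ and $s$ are triggered in every second cycle, the whole
network becomes periodic in finite time. On this final orbit $f$ fires with the
volleys, so $T$ is at least the escape time. It remains to show that escape is slow
but certain.

That it is slow follows from a bounded-variation estimate in the spirit of
Ref.~\cite{ly}. Iterate Eq.~(\ref{map}) on the whole line, with $v_0$ uniform on
$I_0$. The density $g_n$ of $v_n$ is a step function. Each step transports its upward
jumps and divides their heights by at least $A$. It also creates at most one new
upward jump, at $d_n$, of height at most $g_n(\alpha_n^+)/A$. Jumps created during
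the last $m$ steps lie at $v\le1/4$. Suppose that $g_j(\alpha_j^+)\le H$ for all
$j<n$. Somewhere in $(1/4,1/2)$ we have $g_n\le4$, and only older jumps can raise
$g_n$ between there and $\alpha_n^+$. Thus
\begin{equation}
g_n(\alpha_n^+)\le4+\frac1{|I_0|}+H\sum_{j>m}A^{-j}\le4+\frac1{|I_0|}+\frac H2 .
\end{equation}
By induction, $H=8+2/|I_0|$ works for all $n$. The sum of all upward jumps, and hence
$g_n$ itself, is then at most $C=1/|I_0|+H/(A-1)$. The probability of escape within
$n$ steps is therefore at most $CDn$.

To see that escape is certain, we first show that every interval in $I$ has a
subinterval that escapes. Follow the interval under the map, and stop if part of it
enters a hole. Whenever it is cut by $\alpha_n$, keep the right part if this has at
least the fraction $\eta$ of the length, and the left part otherwise. A step without
a cut, or one that keeps the left part, multiplies the length by at least
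$(1-\eta)A>1$. A right part is mapped to an interval that begins at $d_n$. If it is
not cut again during these $m$ steps, the length gains a factor $\eta A^m\ge2$.
Lengths are bounded, so some right part is cut again within $m$ steps. At that time,
$n'$ say, it contains $(\beta^md_*,\alpha_{n'})$. Keeping left parts from then on,
its next $K$ images all contain $(1/4,1-d_*)$. One of them contains a hole, as
claimed.

Now restrict the $g_n$ to $I$. Their variations are uniformly bounded. By Helly's
theorem they converge in $L^1$, along a subsequence of multiples of $K/2$, to a
function $g$ of bounded variation. Its integral is the probability of never escaping.
The mass that $g$ loses in a given number of steps is the limit of that lost by
$g_n$, which is zero. If $g$ had positive integral, it would be positive on an
interval and would lose mass by the preceding paragraph. So almost every orbit
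escapes.

Finally, all $d_n$ vanish at the tuned clock and move at a common nonzero rate in the
alternating direction. By Fubini's theorem, the clocks with $0<D<D_0$ occupy a volume
at least proportional to $D_0$ for small $D_0$. A step lasts a time $2Mh$ on average.
Choose $D_0$ as a sufficiently small multiple of $1/t$. Then for each of these clocks
at least half of $I_0$ is still in $I$ at time $t$, and almost all of it has
$T<\infty$. This gives Eq.~(\ref{tail}), and integrating over $t$ completes the proof
of (ii).

Admissibility is not a coincidence of the values in Table~\ref{tab}. Fix any
$p\in(0,1)$ and any $0<\lambda<\frac12\ln2$, and let $b\to\infty$ and $\tau\to0$. Put
$\nu=\lambda(X-A\gamma)/[(A-1)\tau]$ and $\sigma=W/8$. Suppose that
$|M-K\nu|<\lambda/8$ with $K$ bounded. Expanding in $1/M$ gives
\begin{equation}
\theta=\tfrac12+\frac{M-K\nu}{\lambda}+o(1),\quad
\xi\to\frac{A+1}{8},\quad\frac Wh\to A-1 .
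\end{equation}
Moreover $\rho$, $L$, $\bar e/h$ and $K/M$ tend to zero, and $W/\Gamma=O(1/K)$. All
conditions thus hold once $K$ exceeds a constant depending on $p$ and $\lambda$. For
irrational $\nu$ the multiples of $\nu$ are dense mod $1$, so a suitable even $K$ and
odd $M$ exist. Letting the bound on $K$ grow, we find that the fraction of admissible
values of $1/\tau$ tends to one in this limit.

In summary, large randomly diluted networks of excitatory pulse-coupled oscillators
sustain permanent chaos on a set of initial phases of positive volume. They also have
chaotic transients whose mean length is infinite, so an exponential law for
$\langle T\rangle$ cannot extend to large $N$. On both kinds of trajectory the
estimate $\Lambda\approx b\varepsilon$ is correct up to $O(N^{-3})$. Dissipation
supplies the expansion, and dilution supplies the feedback loop and the tilted inputs
that confine it. The result has clear limits. It requires
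$b\varepsilon<\frac12\ln2$ and large $N$. The initial conditions constructed are
extremely rare, and only three oscillators fire aperiodically, with a very small
jitter. These trajectories differ from the collective irregular state simulated in
Ref.~\cite{ztgw}. Whether the median lifetime of that state grows exponentially
remains unproved.

Several ingredients of the construction come from earlier work. The clock is a closed
synfire chain~\cite{abeles}, synchronized by supra-threshold input as in
Ref.~\cite{twg}. Conserved pulse timings and the resulting families of periodic
orbits were described in Refs.~\cite{gvl,lle}. That quantized feedback turns a linear
instability into small-amplitude chaos is known from digital
control~\cite{delchamps,hs}, and the divergence of lifetimes at a crisis from
Ref.~\cite{goy}. Spiking networks have been designed to perform given computations or
patterns by choosing their couplings~\cite{maass,mt}, and positive Lyapunov exponents
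have been computed numerically in related spiking models~\cite{zhou,mw}. Here the
couplings are random and fixed, and the initial phases alone select both the chaotic
circuit and its distance from the crisis. Other networks with conserved pulse timings
may acquire heavy-tailed lifetimes in the same way.

\end{document}
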